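# GAUSSIAN-WEIGHTED COMPOSITE QUANTILE REGRESSION AND THE ORACLE EFFICIENCY BOUND IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

Zou and Yuan [*Ann. Statist.* **36** (2008) 1108–1126] proved that composite quantile regression (CQR) retains at least 70% of the efficiency of least squares (LS). Classical rank theory raises the constant to 86.4%, and to 100% with Gaussian weights, but these guarantees concern models that are small relative to the sample. We prove that the 100% guarantee holds in every dimension. For Gaussian designs, the risk of Gaussian-weighted CQR is at most $1+o(1)$ times that of LS, uniformly over all $1\le p\le n-3$ and all error vectors. The constant is optimal. If $p/n\to\kappa<1$, the gain is strict for every nonnormal error law with finite variance, and the rate $\sqrt{p/n}$ requires no moments. We also treat arbitrary balanced nuisance designs and non-Gaussian predictors, and give a penalized estimator that attains the corresponding oracle.

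## 1. Introduction and motivation.

1.1. *Background.* Consider the linear model
$$
y=b\mathbf 1+X\beta^*+\varepsilon, \tag{1.1}
$$
with $n$ observations and $p$ predictors, and let $\mathcal A=\{j:\beta_j^*\ne0\}$. Fan and Li (2001) judged a selection procedure against the oracle that applies LS to the predictors in $\mathcal A$. Zou and Yuan (2008) replaced LS by CQR, which tolerates infinite error variance. For fixed $p$, they bounded its limiting relative efficiency below by $6/(e\pi)=0.7026$, and they asked what other weightings of the quantiles could achieve.

Much is known in low dimension. Equally weighted CQR has the limiting efficiency of the Wilcoxon procedure, whose sharp lower bound is $0.864$ [Hodges and Lehmann (1956); see Kai, Li and Zou (2010)]. Normal scores have efficiency at least one [Chernoff and Savage (1958), Gastwirth and Wolff (1968)]. Weights or losses fitted to a regular error density can do better for that density [Koenker (1984), Bradic, Fan and Wang (2011), Feng et al. (2024)]. Wang et al. (2020) and Gu and Zou (2020) allow many candidate predictors when the true model is small. Tu et al. (2026) relate weighted CQR to rank regression and prove asymptotic normality for bounded scores when $p^3$ is small compared with $n$.

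1.2. *Issues with the efficiency bound.* These results rest on the classical asymptotic variance formula, which fails when the number of fitted coefficients is comparable with $n$. Even the ordering of estimators can change: LS may beat median regression under double exponential errors [El Karoui et al. (2013)].

In this regime the risk of an M-estimator under Gaussian design is described by nonlinear equations that depend on the error law [El Karoui et al. (2013), Donoho and Montanari (2016); for composite losses, Zhou, Claeskens and Bradic (2020)]. Bean et al. (2013) optimized the loss for a known log-concave law. Bellec and Koriyama (2025) tuned a robust loss from the data, assuming that the errors have a smooth component.

What seems to be missing is a guarantee of the Zou–Yuan type: one estimator, with nothing to tune, that survives heavy tails and is never asymptotically worse than LS, whatever the errors and whatever the size of the model.

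1.3. *Our contributions.* We show that Gaussian-weighted CQR (GCQR) has this property. The estimator is the normal-scores estimator of Jaeckel (1972) and is not new. The efficiency theory is.

Section 2 bounds the error in one coefficient, with an arbitrary balanced design for the others. Section 3 contains the main result, the sharp bound over the whole range of $p$. Section 4 gives an oracular procedure. Section 5 shows that the design assumptions of Section 2 cannot simply be deleted. Proofs are in Section 6, and open questions in Section 7.

The argument does not solve the risk equations. It uses the dual linear program, whose feasible vectors are dominated by the normal law in convex order. Adding a little Gaussian noise to such a vector nearly preserves feasibility, and this forces the objective to have enough curvature.

## 2. Gaussian-weighted composite quantile regression.

Let $G$ be standard normal, with density $\phi$ and distribution function $\Phi$. Define
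$$
a_i=n\int_{(i-1)/n}^{i/n}\Phi^{-1}(u)\,du,\qquad w_k=a_{k+1}-a_k>0 .
$$
With the check function $\rho_\tau(t)=\tau t_++(1-\tau)t_-$, the GCQR estimator $\hat\beta$ solves
$$
\min_{b_1,\dots,b_{n-1},\beta}\ \sum_{k=1}^{n-1}w_k\sum_{i=1}^n\rho_{k/n}\big(y_i-b_k-(X\beta)_i\big). \tag{2.1}
$$
For a residual vector $r$ with mean $\bar r$ and order statistics $r_{(1)}\le\dots\le r_{(n)}$, minimizing the inner sum over $b_k$ gives $\sum_{i>k}(r_{(i)}-\bar r)$. Summation by parts shows that $\hat\beta$ minimizes $D(y-X\beta)$, where
$$
D(r)=\sum_{i=1}^n a_ir_{(i)} .
$$

We first single out one coefficient and write
$$
y=\beta x+Z\gamma+\varepsilon,\qquad x=Z\zeta+\nu\xi,\quad \nu>0 .
$$
Here $Z$ is a nonrandom matrix whose column space contains $\mathbf 1$. Let $L$ be the orthogonal complement of that space, $P$ the projection on $L$, and $m=\dim L$. Put $D_L(r)=\min_\gamma D(r-Z\gamma)$. All of these quantities may vary with $n$. We use two conditions.

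(1) $m\ge n^{3/4}$, and $\#\{i:P_{ii}>(1+\eta)m/n\}=o(m)$ for every $\eta>0$.

(2) $\xi\sim N(0,I_n)$, and $\varepsilon$ is an arbitrary nonrandom vector.

Condition (1) says that the leverages are balanced. It holds for *every* $Z$ of rank $o(n)$. For random designs of larger rank with asymptotically constant leverages, see Anatolyev and Yaskov (2017). Random errors independent of $\xi$ are covered by conditioning.

THEOREM 2.1 (The limiting bound). *Assume* (1) *and* (2), *and set*
$$
S=\frac{D_L(\varepsilon)}{\nu m\sqrt n}\le\frac{\|P\varepsilon\|}{\nu m}.
$$
*For any choice of the GCQR estimate $\hat\beta$, either sign, and every $t>0$,*
$$
\limsup_n\Pr\{\pm(\hat\beta-\beta)>tS\}\le1-\Phi(t),\qquad E(\hat\beta-\beta)^2\le(1+o(1))S^2 .
$$

The mean squared error of LS under (2) is exactly $\|P\varepsilon\|^2/\{\nu^2m(m-2)\}$, which exceeds $S^2$ unless both vanish. Moreover, $S$ can be estimated without estimating a density.

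COROLLARY 2.1. *Let $D_{\min}$ be the minimum of $D(y-\beta x-Z\gamma)$ over $(\beta,\gamma)$, and let $\hat S=D_{\min}/(\sqrt{mn}\,\|Px\|)$. Under* (1) *and* (2), *the interval $\hat\beta\pm t\hat S$ has asymptotic coverage at least $2\Phi(t)-1$. In every sample, $\hat S$ is at most the usual LS standard error.*

For regular errors the predictor need not be Gaussian. It may, for instance, be a randomized treatment indicator.

THEOREM 2.2 (Non-Gaussian predictors). *Assume* (1) *and $\liminf m/n>0$. Let the $\xi_i$ be i.i.d. from a fixed law with mean zero and variance one. Independently, let the $\varepsilon_i$ be i.i.d. with variance $\sigma^2<\infty$ and a fixed absolutely continuous density with finite Fisher information. Then, for $t>0$,*
$$
\limsup_n\Pr\{\pm\nu\sqrt m(\hat\beta-\beta)>t\sigma\}\le1-\Phi(t).
$$

## 3. Asymptotic relative efficiency.

Return to (1.1). Let the rows of $X$ be i.i.d. $N(\mu,\Sigma)$ with $\Sigma$ positive definite, and let $1\le p\le n-3$. For a fixed nonconstant error vector with sample variance $s^2=\sum_i(\varepsilon_i-\bar\varepsilon)^2/(n-1)$,
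$$
E(\hat\beta^{\rm LS}-\beta^*)(\hat\beta^{\rm LS}-\beta^*)^T=\frac{s^2}{n-p-2}\,\Sigma^{-1}. \tag{3.1}
$$
Thus $p\le n-3$ is the whole range in which LS has finite risk.

The GCQR estimator is almost surely unique (Section 6). By equivariance, its risk matrix is also a multiple of $\Sigma^{-1}$. Let $\mathrm{RE}(n,p,\varepsilon)\in(0,\infty]$ be the LS multiple divided by the GCQR multiple. This is the relative efficiency for every linear contrast, and it does not depend on $\mu$, $\Sigma$ or $\beta^*$.

THEOREM 3.1 (The universal lower bound).
$$
\lim_{n\to\infty}\ \inf_{1\le p\le n-3}\ \inf_{\varepsilon}\ \mathrm{RE}(n,p,\varepsilon)=1 .
$$
*For no $n$ and $p$ does a regression-equivariant estimator have worst-case relative efficiency greater than one.*

Since the bound is uniform in $\varepsilon$, it applies to all random errors independent of $X$. They may be discrete, dependent or heteroscedastic, and their law may change with $n$.

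LS itself has efficiency one. The next theorem shows what GCQR gains over it.

THEOREM 3.2 (Strict improvement). *Let the errors be i.i.d. from a fixed law $F$, independent of the Gaussian design.*

1. *Suppose that $F$ has variance $\sigma^2\in(0,\infty)$ and $p/n\to\kappa\in[0,1)$. Let $Q_\kappa$ be the quantile function of $\sqrt{1-\kappa}\,(\varepsilon_1-E\varepsilon_1)/\sigma+\sqrt\kappa\,G$, with $G$ independent of $\varepsilon_1$, and put*
$$
\varrho=\int_0^1Q_\kappa(u)\Phi^{-1}(u)\,du .
$$
*The ratio of the unconditional LS risk to the unconditional GCQR risk has lower limit at least $\varrho^{-2}$. Moreover, $\varrho<1$ unless $F$ is normal.*

2. *For every $F$, if $\limsup p/n<1$, then $\|\Sigma^{1/2}(\hat\beta-\beta^*)\|=O_p(\sqrt{p/n})$.*

Part 2 includes Cauchy errors. At $\kappa=0$, part 1 gives the classical conclusion of Chernoff and Savage, including its equality case.

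## 4. The GCQR-oracular estimator.

The GCQR-oracle applies (2.1) to the $q=|\mathcal A|\ge1$ relevant predictors and sets the other coefficients to zero. Theorems 3.1 and 3.2, with $q$ in place of $p$, compare it with the LS-oracle.

To attain it we use one reweighting step, as in Zou and Li (2008) and Fan, Xue and Zou (2014). Given a pilot estimate $\tilde\beta$ and a threshold $t_n$, let $\hat\beta^{\rm A}$ minimize
$$
D(y-X\beta)+\lambda\sum_{j:\,|\tilde\beta_j|\le t_n}|\beta_j|,\qquad \lambda=2\sqrt{n\log(n\vee p)} . \tag{4.1}
$$
As in Wang et al. (2020), $\lambda$ does not depend on the errors.

THEOREM 4.1 (Oracle properties). *Let the design be Gaussian, with $\Sigma_{jj}=1$ and the eigenvalues of $\Sigma$ bounded away from zero. Let the errors be i.i.d. from any fixed law, independent of $X$. Consider either of the following cases.*

(a) *$\limsup p/n<1$, the pilot is the GCQR estimator, and $\delta_n=\sqrt{(\log n)/n}$.*

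(b) *$q\log(n\vee p)=o(n)$, the pilot minimizes $D(y-X\beta)+\lambda\|\beta\|_1$, and $\delta_n=\sqrt{q\log(n\vee p)/n}$.*

*If $t_n/\delta_n\to\infty$ and $\min_{j\in\mathcal A}|\beta_j^*|>2t_n$, then with probability tending to one $\hat\beta^{\rm A}$ equals the GCQR-oracle and has support $\mathcal A$.*

Case (a) permits $q$ proportional to $n$, and case (b) permits $p\gg n$.

## 5. Two counterexamples.

EXAMPLE 1 (Unbalanced leverages). Let $Z$ consist of $\mathbf 1$ and the indicators of $k$ observations, with $n$ and $k$ even and $k/n\to\kappa\in(0,1)$. By (6.1) below, $D_L$ is the rank dispersion of the other $n-k$ observations, formed from the $(n-k)/2$ smallest and the $(n-k)/2$ largest $a_i$. Its score function is $J(u)=\Phi^{-1}((1-\kappa)u)$ for $u<1/2$, with $J(1-u)=-J(u)$.

Take $x$ and the errors normal. By the one-predictor theory [Jurečková (1971), Jaeckel (1972)], the efficiency relative to LS is $(\int J\Phi^{-1})^2/\int J^2<1$. It tends to $2/\pi$ as $\kappa\to1$. Hence balance cannot be omitted from (1).

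EXAMPLE 2 (A binary predictor with rounded errors). Let $Z=\mathbf 1$, let the $x_i$ be independent random signs, and let $\varepsilon_i$ be $a_i$ rounded to the nearest multiple of $2/\sqrt n$. Then $S\le(1+o(1))n^{-1/2}$ and $\sum_i|a_i-\varepsilon_i|=(1/2+o(1))\sqrt n$.

The function $u\mapsto D(\varepsilon-ux)$ is linear on $[0,n^{-1/2}]$, with slope at most $-\langle\varepsilon,x\rangle+\sum_i|a_i-\varepsilon_i|$. Therefore
$$
\liminf_n\Pr\{\hat\beta-\beta\ge n^{-1/2}\}\ge1-\Phi(1/2).
$$
The tail bound of Theorem 2.1 fails for $1/2<t<1$. So Theorems 2.1 and 2.2 cannot be merged into a statement about arbitrary predictor laws and arbitrary errors.

## 6. Proofs.

The letters $h,g$ denote independent standard normal vectors, and $c,C$ denote positive constants. We use Gaussian concentration, the Gaussian Poincaré inequality and the following standard results.

- *Sudakov's inequality.* A set $B$ with $E\sup_{v\in B}\langle v,h\rangle\le W$ can be covered by $\exp(CW^2/\eta^2)$ balls of radius $\eta$.
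- *Random projections.* If $P$ projects on a uniformly distributed $k$-dimensional subspace of a $d$-dimensional space and $\|v\|=1$, then $\Pr\{\|Pv\|^2>(1+\eta)k/d\}\le e^{-c\eta^2k}$ for $0<\eta\le1$.
- *Gordon's inequality* [Gordon (1988); Thrampoulidis, Oymak and Hassibi (2015), Theorem 3]. Let $W$ have i.i.d. standard normal entries, let $u,v$ range over compact sets, and let $\chi$ be continuous. Then
$$
\Pr\Big\{\min_u\max_v\,[v^TWu+\chi(u,v)]\le0\Big\}\le2\Pr\Big\{\min_u\max_v\,[\|u\|\langle h,v\rangle+\|v\|\langle g,u\rangle+\chi(u,v)]\le0\Big\}.
$$

Let $H=\mathbf 1^\perp$, and let $\mathcal K$ be the convex hull of the permutations of $a=(a_i)$. Write $T_k(v)$ for the sum of the $k$ largest coordinates of $v$, and put $A_k=T_k(a)=n\phi(\Phi^{-1}(k/n))$. The majorization theorem and linear programming duality give
$$
\mathcal K=-\mathcal K=\{v\in H:T_k(v)\le A_k,\ 1\le k<n\},\qquad D_L(r)=\max_{v\in\mathcal K\cap L}\langle v,r\rangle . \tag{6.1}
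$$
In particular $D_L$ is a seminorm, and $D=D_H$. Finally, set
$$
\Pi_v(b)=\sum_i(v_i-b)_+,\qquad \pi_s(b)=E(sG-b)_+ .
$$

LEMMA 6.1.

(a) *If $v\in\mathcal K$ and $\chi$ is convex, then $\sum_i\chi(v_i)\le nE\chi(G)$.*

(b) *If $v\in H$ and $\Pi_v(b)\le n\pi_s(b)$ for all $b$, then $v\in s\mathcal K$.*

(c) *There are $R_n\to\infty$ such that $R_n\|Pr\|\le D_L(r)\le\sqrt n\,\|Pr\|$.*

(d) *If $h$ is standard normal in $H$, its gauge $\|h\|_{\mathcal K}=\max_kT_k(h)/A_k$ has mean at most $1+o(1)$.*

PROOF. Part (a) is Jensen's inequality. It gives $\|v\|^2\le n$ on $\mathcal K$, and hence the upper bound in (c).

For (b), take $b=s\Phi^{-1}(1-k/n)$. Then $T_k(v)\le kb+\Pi_v(b)\le kb+n\pi_s(b)=sA_k$.

For $k\le n/2$ we have $A_k\ge2\phi(0)k$ and $A_k\ge A_1\to\infty$. Hence $R_n=\min_{k\le n/2}A_k/\sqrt k\to\infty$. By (6.1) and symmetry, $\mathcal K$ contains the ball of radius $R_n$ in $H$. This proves (c).

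The calculation for (b), applied to an i.i.d. normal vector, gives $ET_k(h)\le A_k$; centering does not change this mean. Since $T_k$ is $\sqrt k$-Lipschitz,
$$
\Pr\{\|h\|_{\mathcal K}>1+u\}\le2\sum_{k\le n/2}\exp\{-u^2A_k^2/(2k)\}.
$$
Here $A_k^2/k\ge\max(ck,R_n^2)$. By dominated convergence, the integral of the right side over $u\ge\eta$ tends to zero for each $\eta>0$. This proves (d). $\square$

The next lemma is the key step. Mixing with an independent normal variable is familiar from Tanaka's (1973) inequality for the Wasserstein distance to the normal law. Here the perturbation must lie in $L$, and the error must be small compared with $\theta^2$, which is of order $1/m$.

LEMMA 6.2. *Assume* (1). *Fix an integer $J$ and $0<\eta\le1/10$, and put $\ell=(1+\eta)m/n$. The following holds for all large $n$. Let $\psi\in\mathcal K\cap L$, let $U$ be a subspace of dimension at most $J$, and let $\eta\le\theta\sqrt m\le\log n$. There is a subspace $M\subset L\cap U^\perp$ with $\dim M\ge(1-\eta)m$ such that $z=\ell^{-1/2}P_Mh$ satisfies*
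$$
\Pr\{\psi+\theta z\in\Gamma\mathcal K\}\ge1-e^{-(\log n)^2/4},\qquad \Gamma=1+(\tfrac12+4\eta)\theta^2 .
$$

PROOF. Define $B>0$ by $\phi(B)=n^{-1/3}$. Take an equally spaced grid on $[-B,B]$ that includes the endpoints and has mesh between $\eta\theta/2$ and $\eta\theta$. It has $O(\sqrt{m\log n})=o(m)$ points. Let
$$
I=\{i:|\psi_i|>B-1\ \text{ or }\ P_{ii}>\ell\}.
$$
By Lemma 6.1(a), $\#\{i:|\psi_i|>B-1\}\le2n\pi_1(B-2)=n^{2/3+o(1)}$. Thus $|I|=o(m)$ by (1).

Let $M$ consist of the $v\in L\cap U^\perp$ that vanish on $I$ and satisfy $\sum_{i:\psi_i>b}v_i=0$ at every grid point $b$. Then $\dim M=m-o(m)$, and each $z_i$ has variance at most one. We verify the hypothesis of Lemma 6.1(b) for $v=\psi+\theta z$.

*Grid points.* Fix a grid point $b$. Put $d_i=|\psi_i-b|$, and let $e_i=-\theta z_i$ if $\psi_i>b$ and $e_i=\theta z_i$ otherwise. The linear term cancels by the definition of $M$, so
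$$
\Pi_v(b)=\Pi_\psi(b)+\sum_i(e_i-d_i)_+\le\Pi_\psi(b)+Y,
$$
where $Y=\sum_i\omega(e_i-d_i)$ and $\omega(u)=E(u+\eta\theta G)_+$.

Let $\theta'=(1+\eta)\sqrt{1+\eta^2}\,\theta$. Since $d_i\ge0$, we have $(1+\eta)E\omega(e_i-d_i)\le E(\theta'G-d_i)_+$. Lemma 6.1(a) now gives
$$
\Pi_\psi(b)+(1+\eta)EY\le\sum_iE(\psi_i+\theta'G-b)_+\le n\pi_{\sqrt{1+\theta'^2}}(b)\le n\pi_s(b), \tag{6.2}
$$
where $s=1+(\frac12+2\eta)\theta^2$.

Differentiation and $2\phi\le1$ show that $\Phi(u)^2\le E(u+G)_+$. Hence $\omega'^2\le\omega/(\eta\theta)$, and as a function of $h$,
$$
\|\nabla Y\|^2\le\frac{\theta^2}{\ell}\sum_i\omega'(e_i-d_i)^2\le\frac{\theta Y}{\ell\eta}.
$$
Thus $\sqrt Y$ is Lipschitz with constant $\{\theta/(4\ell\eta)\}^{1/2}$. Except with probability $e^{-(\log n)^2/2}$,
$$
Y\le(1+\eta)EY+\frac{\theta(\log n)^2}{2\ell\eta^2}\le(1+\eta)EY+\eta\theta^2n\phi(B).
$$
The last step holds for large $n$ because $\ell\theta\ge\eta n^{-5/8}$ and $n\phi(B)=n^{2/3}$. With (6.2) and a union bound, we obtain $\Pi_v(b)\le n\pi_s(b)+\eta\theta^2n\phi(B)$ at all grid points.

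*Between grid points.* The function $\Pi_v$ is convex, so it lies below its chords. Also $\pi_s''(b)=\phi(b/s)/s$ and $B\theta\to0$. The chord of $\pi_s$ over a grid cell therefore exceeds $\pi_s(b)$ by at most $\eta\theta^2\phi(b)$. Since $\partial_s\pi_s(b)=\phi(b/s)\ge\phi(b)$ for $s\ge1$,
$$
\Pi_v(b)\le n\pi_s(b)+2\eta\theta^2n\phi(b)\le n\pi_\Gamma(b),\qquad|b|\le B .
$$

*Tails.* Except with probability $2ne^{-1/(2\theta^2)}$, we have $\theta\|z\|_\infty\le1$. Then $\psi_i$ and $v_i$ both lie in $[-B,B]$ for $i\notin I$, and they agree for $i\in I$. Since $\sum_iz_i=0$, it follows that $\Pi_v(b)=\Pi_\psi(b)\le n\pi_\Gamma(b)$ for $|b|\ge B$.

The exceptional probabilities sum to at most $e^{-(\log n)^2/4}$ for large $n$. $\square$

We next turn average curvature into a bound on a derivative. The conditioning on finitely many directions is in the spirit of Eldan (2018).

LEMMA 6.3. *Let $f=f_n:\mathbb R^n\to\mathbb R$ be convex and $1$-Lipschitz, with $f(0)=0$. Suppose that, for all fixed $C,J,d>0$,*
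$$
Ef(u+dP_{U^\perp}h)-f(u)\ge d^2/2-o(1) \tag{6.3}
$$
*uniformly over $u$ with $f(u)\le C$ and subspaces $U$ with $\dim U\le J$. Let $\dot f(t)$ be the left derivative of $s\mapsto f(sh)$ at $t>0$. Then, for every $b<t$,*
$$
\limsup_n\Pr\{\dot f(t)\le b\}\le\Phi(b-t).
$$

PROOF. We may pass to a subsequence. If $Ef(th)\to\infty$, the probability tends to zero, because $\dot f(t)\ge f(th)/t$ and $\operatorname{Var}f(th)\le t^2$. So assume $Ef(th)\le C_0$. Fix $\max(b,0)<s_1<s_2<t$ and $\eta>0$.

Let $f^*\ge0$ be the convex conjugate of $f$. For $s\in\{s_1,s_2\}$, almost surely,
$$
f^*(\nabla f(sh))=s\langle\nabla f(sh),h\rangle-f(sh),\qquad\langle\nabla f(sh),h\rangle\le\frac{f(th)-f(sh)}{t-s}.
$$
Since $Ef(sh)\ge0$, we get $Ef^*(\nabla f(sh))\le C_1$, with $C_1>0$ independent of $n$. Therefore $\nabla f(sh)$ belongs to $B=\{v:f^*(v)\le C_1/\eta^2\}$ with probability at least $1-\eta^2$.

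The Fenchel inequality gives $E\sup_{v\in B}\langle v,h\rangle\le(C_0+C_1/\eta^2)/t$. By Sudakov's inequality, $B$ is covered by a bounded number of balls of radius $\eta$. Let $U$ be the span of their centers. Then $E\|P_{U^\perp}\nabla f(sh)\|^2\le2\eta^2$.

Write $h_U=P_Uh$, and put $\bar f(u,s)=Ef(u+sP_{U^\perp}h)$ for $u\in U$. The Poincaré inequality, conditional on $h_U$, yields
$$
E\{f(sh)-\bar f(sh_U,s)\}^2\le2s^2\eta^2,\qquad s\in\{s_1,s_2\}. \tag{6.4}
$$
Let $\bar v\in U$ be a subgradient of $\bar f(\cdot,s_2)$ at zero. It is nonrandom, $\|\bar v\|\le1$, and convexity gives
$$
\bar f(s_2h_U,s_2)-\bar f(s_1h_U,s_2)\ge(s_2-s_1)\langle\bar v,h\rangle .
$$
Next apply (6.3) at $u=s_1h$, with an independent copy of $h$ and $d^2=s_2^2-s_1^2$. The variables $f(s_1h)$ are tight, and the left side of (6.3) is always nonnegative by Jensen's inequality. Taking expectations given $h_U$, we find
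$$
\bar f(s_1h_U,s_2)-\bar f(s_1h_U,s_1)\ge(s_2^2-s_1^2)/2-o_p(1).
$$
Combining these two bounds with (6.4),
$$
\dot f(t)\ge\frac{f(s_2h)-f(s_1h)}{s_2-s_1}\ge\langle\bar v,h\rangle+\frac{s_1+s_2}2-o_p(1)-\Delta,
$$
where $(E\Delta^2)^{1/2}\le3t\eta/(s_2-s_1)$. The variable $\langle\bar v,h\rangle$ is centered normal with variance at most one. Let $n\to\infty$, then $\eta\to0$, and finally $s_1,s_2\to t$. $\square$

PROOF OF THEOREM 2.1. We treat one predictor against all the others, as in El Karoui et al. (2013). By rescaling, take $\nu=1$. Then $\hat\beta-\beta$ minimizes $u\mapsto D_L(\varepsilon-u\xi)$. If $D_L(\varepsilon)=0$, this minimizer is zero. In general, for any positive $\Lambda\ge D_L(\varepsilon)$, define
$$
t_0=\frac{\Lambda}{m\sqrt n},\qquad f(u)=\frac m\Lambda\{D_L(\varepsilon+t_0u)-D_L(\varepsilon)\}. \tag{6.5}
$$
This function is convex and $1$-Lipschitz. We show that it satisfies (6.3).

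Let $f(u)\le C$ and $V=\varepsilon+t_0u$, so that $D_L(V)\le\Lambda(1+C/m)$. Choose $\psi\in\mathcal K\cap L$ with $\langle\psi,V\rangle=D_L(V)$. Apply Lemma 6.2 with $\theta=d/\sqrt m$, a small $\eta\le d$, and the subspace spanned by $U$ and $V$. Put $V'=V+t_0dP_{U^\perp}h$. On the event of that lemma,
$$
\Gamma D_L(V')\ge\langle\psi+\theta z,V'\rangle=D_L(V)+t_0d\langle\psi,P_{U^\perp}h\rangle+\frac{\theta t_0d}{\sqrt\ell}\|P_Mh\|^2 .
$$
Off that event we use $D_L(V')\ge0$. The right side of the display has $L^2$ norm $O(\Lambda)$, so the exceptional event contributes $o(\Lambda/m)$ to its mean. Thus
$$
\Gamma\,ED_L(V')\ge D_L(V)+\frac{1-\eta}{\sqrt{1+\eta}}\,\frac{d^2\Lambda}m-o(\Lambda/m).
$$
Since $\Gamma-1=(\frac12+4\eta)d^2/m$, the left side of (6.3) is at least
$$
d^2\Big\{\frac{1-\eta}{\sqrt{1+\eta}}-\frac12-4\eta\Big\}-o(1).
$$
Letting $\eta\to0$ proves (6.3).

Now take $\Lambda=D_L(\varepsilon)$, so that $t_0=S$, and take $h=\mp\xi$. If a minimizer of $s\mapsto f(sh)$ exceeds $t$, then $\dot f(t)\le0$. Lemma 6.3 gives the tail bounds.

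The moment bound follows once we show that $T^2$ is uniformly integrable, where $T=|\hat\beta-\beta|/S$. For $1\le d\le\log n$, apply Lemma 6.2 at $V=\varepsilon$, with $\eta=1/20$, $\theta=d/\sqrt m$ and $U=\operatorname{span}(\varepsilon)$. Outside an event of probability at most $e^{-d^2/32}+Ce^{-(\log n)^2/4}$, its conclusion holds together with $\|P_Mh\|^2\ge0.6m$ and $\langle\psi,h\rangle\ge-d\sqrt n/4$. In that case, for all $s>0$,
$$
(1+d^2/m)\,D_L(\varepsilon+t_0sh)\ge\Lambda+\frac{sd\Lambda}{4m}.
$$
No minimizer can then exceed $4d$. Hence
$$
\Pr(T>4d)\le2e^{-d^2/32}+Ce^{-(\log n)^2/4},\qquad1\le d\le\log n .
$$
Finally, the triangle inequality for $D_L$ and Lemma 6.1(c) give
$$
|\hat\beta-\beta|\le\frac{2D_L(\varepsilon)}{R_n\|P\xi\|}. \tag{6.6}
$$
Thus $ET^4=O(n^4)$. By the Cauchy–Schwarz inequality, the range $T>4\log n$ contributes $o(1)$ to $ET^2$. Uniform integrability follows. $\square$

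PROOF OF COROLLARY 2.1. We may assume $S>0$. With $\psi$ optimal for $\varepsilon$ in (6.1),
$$
D_L(\varepsilon)\ge D_{\min}\ge D_L(\varepsilon)-|\hat\beta-\beta|\,|\langle\psi,x\rangle|=D_L(\varepsilon)\{1-O_p(1/m)\}.
$$
Also $\|Px\|/(\nu\sqrt m)\to1$ in probability, so $\hat S/S\to1$ in probability. This gives the coverage.

If RSS is the LS residual sum of squares, then $D_{\min}\le\sqrt{n\,\mathrm{RSS}}$. Hence $\hat S\le\sqrt{\mathrm{RSS}/(m-1)}/\|Px\|$. $\square$

PROOF OF THEOREM 2.2. Take $\nu=1$ and center the errors. Put $\tau=t\sigma/\sqrt m$ and $V=\varepsilon+\tau\xi$. Choose a measurable maximizer $\psi(V)$ in (6.1), and set $W_n=\langle\psi(V),\xi\rangle/\sqrt n$. By convexity, $\hat\beta-\beta<-\tau$ implies $W_n\le0$. The other tail follows by replacing $\xi$ with $-\xi$.

Suppose first that $\xi$ is Gaussian. Truncating the errors shows that $\|P\varepsilon\|^2/m\to\sigma^2$ in probability. Thus $\Lambda=(1+\eta)\sigma\sqrt{mn}$ is admissible in (6.5) with probability tending to one. Conditioning on $\varepsilon$ and applying Lemma 6.3 gives, for small $\eta>0$,
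$$
\limsup_n\Pr(W_n\le\eta)\le\Phi\{\eta-t/(1+\eta)\}. \tag{6.7}
$$

For general $\xi$, let $Q_0$ be the law under which $V$ is distributed as $\varepsilon$ and is independent of $\xi$. Let $\mathcal I$ be the Fisher information, and let $l(V)$ be the vector of location scores. We have $\tau=O(n^{-1/2})$, and the model is differentiable in quadratic mean [van der Vaart (1998), Chapter 7]. The actual law of $(V,\xi)$ is therefore contiguous to $Q_0$, with log likelihood ratio
$$
\tau\langle l(V),\xi\rangle-n\tau^2\mathcal I/2+o_p(1).
$$
Under $Q_0$, both $\|\psi(V)\|_\infty\le A_1$ and $\|l(V)\|_\infty$ are $o_p(\sqrt n)$. Pass to a subsequence along which $\sqrt n\tau$ converges and the Gram matrix of $\psi(V)/\sqrt n$ and $l(V)/\sqrt n$ converges in law.

Apply Lindeberg's theorem conditionally on $V$. It shows that $W_n$ and the log likelihood ratio have a joint limit under $Q_0$ that does not depend on the law of $\xi_1$. By Le Cam's third lemma [van der Vaart (1998), Theorem 6.6], the limit of $W_n$ under the actual law does not depend on it either. By (6.7) with $\eta\to0$, this limit gives mass at most $\Phi(-t)$ to $(-\infty,0]$. The portmanteau theorem completes the proof. $\square$

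PROOF OF THEOREM 3.1. By equivariance, take $\mu=0$, $\Sigma=I$ and $\varepsilon\in H$. The centered columns of $X$ span a uniformly distributed $p$-dimensional subspace $\mathcal E$ of $H$. Let $L_0$ be its orthogonal complement in $H$, with projection $P_0$ and dimension $k=n-1-p$.

*Uniqueness.* Fix a maximizer $\psi\in\mathcal K\cap L_0$ of $\langle\psi,\varepsilon\rangle$. Every optimal centered residual lies in the normal cone of $\mathcal K$ at $\psi$. If $\psi$ is interior to $\mathcal K$ in $H$, this residual is zero.

Otherwise $\psi\ne0$ lies in the relative interior of a proper face, of dimension $j$ say. Then $L_0$ meets the linear span of that face nontrivially. As there are finitely many faces, this almost surely forces $j\ge p$. The span of the normal cone then has dimension at most $k$, and almost surely meets $\mathcal E$ only at zero. Two optimal residuals must therefore coincide.

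*Optimality of the constant.* Let the errors be i.i.d. normal, and condition on $X$. An equivariant estimator differs from LS by a function of the LS residuals, which are independent of the LS estimator. Its risk is therefore at least that of LS. Hence some error vector has relative efficiency at most one.

For the lower bound it suffices to consider arbitrary sequences of $p$ and $\varepsilon$. Passing to subsequences, there are two cases.

*Case 1: $m=n-p\ge n^{3/4}$.* Let $x$ be the first column of $X$, and let $Z$ consist of $\mathbf 1$ and the other columns. The random projection bound gives $\max_iP_{ii}\le(1+n^{-1/4})m/n$, except with probability $n\exp(-cn^{1/4})$.

Theorem 2.1 holds along every sequence, and hence uniformly over such $Z$ and all $\varepsilon$. On the exceptional event we use (6.6). This yields, uniformly in $\varepsilon$,
$$
E(\hat\beta_1-\beta_1^*)^2\le(1+o(1))\frac{ED_L(\varepsilon)^2}{nm^2}+o(s^2/m). \tag{6.8}
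$$
Since $ED_L(\varepsilon)^2\le nE\|P\varepsilon\|^2=nms^2$, comparison with (3.1) finishes this case.

*Case 2: $n-p<n^{3/4}$.* Normalize $\|\varepsilon\|=1$. Let $\hat z\in\mathcal E$ minimize $D(\varepsilon-z)$, and put $r=\varepsilon-\hat z$.

In an orthonormal basis of $H$, the centered design equals $OW^{1/2}$. Here $O$ has orthonormal columns spanning $\mathcal E$, and $W$ is an independent Wishart matrix with $EW^{-1}=I/(n-p-2)$. Thus
$$
E\|\hat\beta-\beta^*\|^2=\frac{E\|\hat z\|^2}{n-p-2}.
$$
As $ps^2=p/(n-1)\to1$, it is enough to show that $E\|\hat z\|^2\le1+o(1)$. Comparison with the LS residual gives
$$
R_n\|r\|\le D(r)\le\sqrt n\,\|P_0\varepsilon\|. \tag{6.9}
$$
If $k$ is bounded, then $E\|r\|^2=O(R_n^{-2})\to0$, and we are done.

Suppose that $k\to\infty$. Fix $0<\eta\le1/10$, and consider the compact set
$$
\mathcal S=\{z/\|z\|:\ z\in H,\ \|z\|\ge1+3\eta,\ D(\varepsilon-z)\le(1+\eta)\sqrt k\}.
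$$
If $\mathcal S$ is nonempty and $h$ is standard normal in $H$, Lemma 6.1(d) gives, for large $n$,
$$
E\sup_{v\in\mathcal S}\langle h,v\rangle\le\frac{E|\langle h,\varepsilon\rangle|+(1+\eta)\sqrt k\,E\|h\|_{\mathcal K}}{1+3\eta}\le(1-\eta)\sqrt k .
$$
The space $\mathcal E$ is distributed as the kernel of a Gaussian matrix with $k$ rows. By Gordon's inequality and concentration, with $g\sim N(0,I_k)$,
$$
\Pr(\mathcal E\cap\mathcal S\ne\emptyset)\le2\Pr\Big\{\|g\|\le\sup_{v\in\mathcal S}\langle h,v\rangle\Big\}\le Ce^{-c\eta^2k}.
$$
By (6.9) and the random projection bound, $D(r)\le(1+\eta)\sqrt k$ except with probability $e^{-c\eta^2k}$. Therefore $\Pr(\|\hat z\|\ge1+3\eta)\le Ce^{-c\eta^2k}$.

Also, (6.9) gives $E\|\hat z\|^4=O(k^2)$. The Cauchy–Schwarz inequality now yields $E\|\hat z\|^2\le(1+3\eta)^2+o(1)$. Let $\eta\to0$. $\square$

PROOF OF THEOREM 3.2. Again take $\mu=0$ and $\Sigma=I$.

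*Part 1.* Assume $E\varepsilon_1=0$, and let $\varepsilon_c=\varepsilon-\bar\varepsilon\mathbf 1$. In Case 1 above, rotational invariance gives
$$
P\varepsilon=B\varepsilon_c+\sqrt{B(1-B)}\,\|\varepsilon_c\|\,v .
$$
Here $B\to1-\kappa$ in probability, and $v$ is a uniform unit vector orthogonal to $\mathbf 1$ and $\varepsilon_c$. Hence $P\varepsilon$ can be coupled to lie within $o_p(\sqrt n)$ of $(1-\kappa)\varepsilon+\sigma\sqrt{\kappa(1-\kappa)}\,h$.

The quantity $D(r)/n$ is the integral of $\Phi^{-1}$ against the empirical quantile function of $r$. Empirical quantile functions of i.i.d. square-integrable variables converge in $L^2$. Therefore $D(P\varepsilon)/n\to\sigma\sqrt{1-\kappa}\,\varrho$ in probability.

Its square is dominated by the uniformly integrable $\|\varepsilon\|^2/n$. Since $D_L(\varepsilon)\le D(P\varepsilon)$, averaging (6.8) over $\varepsilon$ gives
$$
E(\hat\beta_1-\beta_1^*)^2\le(\varrho^2+o(1))\,\sigma^2/m .
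$$
By the Cauchy–Schwarz inequality, $\varrho\le1$, with equality only if $Q_\kappa=\Phi^{-1}$ almost everywhere. In that case, dividing characteristic functions shows that $F$ is normal.

*Part 2.* By convexity, $\|\hat\beta-\beta^*\|<\alpha$ whenever $D(\varepsilon-Xu)>D(\varepsilon)$ for all $\|u\|=\alpha$. Gordon's inequality bounds the probability of the contrary event by
$$
2\Pr\Big\{\max_{v\in\mathcal K}\,[\langle v,\varepsilon+\alpha h\rangle-\alpha\|g\|\|v\|]\le D(\varepsilon)\Big\},\qquad g\sim N(0,I_p). \tag{6.10}
$$
Pass to a subsequence with $p/n\to\kappa<1$.

Suppose first that $\kappa=0$. Since $w_k\ge2/n$, the function $D(r)-n^{-1}\sum_{i<j}|r_i-r_j|$ is a rank dispersion with nondecreasing scores, and hence is convex. Jensen's inequality gives
$$
E_hD(\varepsilon+\alpha h)-D(\varepsilon)\ge\frac{c\alpha}n\,\#\{i<j:|\varepsilon_i-\varepsilon_j|\le\alpha\}.
$$
With probability tending to one, half of the errors lie in a fixed bounded interval. Divide it into cells of length at most $\alpha$. For $n^{-1/2}\le\alpha\le1$, the count above is then at least $cn^2\alpha$, with $c$ depending only on $F$. By Gaussian concentration,
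$$
D(\varepsilon+\alpha h)-D(\varepsilon)\ge cn\alpha^2-O_p(\alpha\sqrt n). \tag{6.11}
$$
Take $\alpha=C\sqrt{p/n}$ and use $\|v\|\le\sqrt n$. Then (6.10) is arbitrarily small for large $C$.

Suppose now that $\kappa>0$. Choose an odd function $\chi$ with $|\chi|\le1/8$ and $E[G\chi(G)]>\{\kappa E\chi(G)^2\}^{1/2}$. A rescaled truncation of the identity will do.

Fix $0<\delta\le1/4$. Let $I$ index the $\lfloor\delta n\rfloor$ smallest and the $\lfloor\delta n\rfloor$ largest errors. For $i\in I$, let $v_i$ be the score assigned to the rank of $\varepsilon_i$. On the other $n'\ge n/2$ coordinates, let $v_i$ be $\chi(h_i)$ minus its average over those coordinates.

These last entries sum to zero and are bounded by $1/4$. Because $w_k\ge2/n$, the $j$ largest of the $n'$ middle scores sum to at least $j(n'-j)/n\ge\min(j,n'-j)/4$. The middle scores therefore majorize these entries, and $v\in\mathcal K$.

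By the law of large numbers, for a sufficiently small fixed $\delta$, we have $\langle v,h\rangle-\|g\|\|v\|\ge cn$ with probability tending to one. On the other hand,
$$
D(\varepsilon)-\langle v,\varepsilon\rangle\le2n\max_{i\notin I}|\varepsilon_i|\le Cn
$$
with probability tending to one. So (6.10) tends to zero for a large constant $\alpha$. $\square$

PROOF OF THEOREM 4.1. We first show that $\|\tilde\beta-\beta^*\|_\infty=O_p(\delta_n)$.

In case (a), the law of $\Sigma^{1/2}(\tilde\beta-\beta^*)$ is rotationally invariant, and its norm is $O_p(\sqrt{p/n})$ by Theorem 3.2. Concentration on the sphere and the eigenvalue bound give the claim. The same argument shows that, in both cases, the oracle has sup-norm error $O_p(\sqrt{(\log n)/n})$.

In case (b), apply Gordon's inequality to the penalized objective, minus its value at $\beta^*$, on the set $\|\Sigma^{1/2}u\|=\alpha$, where $u=\beta-\beta^*$. With probability tending to one, $\sqrt n\|\Sigma^{1/2}g\|_\infty\le\lambda$. The comparison objective is then at least
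$$
D(\varepsilon+\alpha h)-D(\varepsilon)-\lambda\|u\|_1+\lambda\|u_{\mathcal A^c}\|_1-\lambda\|u_{\mathcal A}\|_1\ \ge\ cn\alpha^2-O_p(\alpha\sqrt n)-C\lambda\sqrt q\,\alpha ,
$$
by (6.11). For $\alpha$ a large multiple of $\delta_n$, this is positive with probability arbitrarily close to one. Convexity gives the claim.

Consequently, with probability tending to one, (4.1) penalizes exactly the coordinates in $\mathcal A^c$, and the oracle has support $\mathcal A$.

Let $\psi\in\mathcal K$ be a dual solution of the oracle problem, chosen as a function of $(X_{\mathcal A},\varepsilon)$. It is orthogonal to $\mathbf 1$ and to the columns of $X_{\mathcal A}$. Given $(X_{\mathcal A},\varepsilon)$, each $\langle\psi,x_j\rangle$ with $j\notin\mathcal A$ is centered normal with variance at most $n$. Hence $\max_{j\notin\mathcal A}|\langle\psi,x_j\rangle|<\lambda$ with probability tending to one. On this event, for every $\beta$,
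$$
D(y-X\beta)+\lambda\|\beta_{\mathcal A^c}\|_1\ge\langle\psi,y\rangle+\sum_{j\notin\mathcal A}\big(\lambda-|\langle\psi,x_j\rangle|\big)|\beta_j| .
$$
The first term on the right is the optimal value of the oracle problem. Every minimizer of (4.1) therefore vanishes on $\mathcal A^c$, and so equals the unique oracle estimator. $\square$

## 7. Concluding remarks.

Gaussian weights give an answer to the weighting question of Zou and Yuan (2008) that does not depend on the size of the model. Under Gaussian design, GCQR has two properties:

(1) Its worst-case efficiency relative to LS tends to one, uniformly over all dimensions in which LS has finite risk.

(2) When $p/n\to\kappa<1$, it is strictly better for every nonnormal error law with finite variance, and it keeps its rate when the variance is infinite.

Our results bound the error from above and do not identify its exact limit. For a particular error law, a loss adapted to that law may do better still.

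Three questions remain open. The first is whether finite Fisher information can be removed from Theorem 2.2 when the error law is fixed. The second is the sharp worst-case efficiency of equally weighted CQR as a function of $p/n$. The third is whether $\ell_1$-penalized GCQR dominates the lasso when the signals are too weak for consistent selection.
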